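\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\tr}{{}^{\mathrm t}}

\begin{document}

\title[$q$-differential equations in several variables]{Even order $q$-differential equations in self-adjoint form and $q$-Jacobi-Stirling numbers in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loureiro and Zeng gave explicit self-adjoint $q$-differential equations of every even order for the $q$-classical polynomials in one variable. We extend their theorem to any number of variables and to the six-parameter Koornwinder polynomials. For every partition whose Kostka numbers are all at most one (in two variables, for every partition) we write the operator whose eigenvalue is Okounkov's interpolation polynomial as a sum of squares of explicit $q$-derivatives, with positive weights in product form. The consequences include a Hahn property in several variables and a two-sided estimate, uniform in the number of variables, for the powers of Koornwinder's operator in terms of $q$-Jacobi-Stirling numbers.
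\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this work is to carry the even order $q$-differential equations of Loureiro and Zeng \cite{LZ} over to orthogonal polynomials in several variables. A $q$-classical sequence in one variable consists of eigenfunctions of $\cL_q=\Phi D_qD_{q^{-1}}-\Psi D_{q^{-1}}$, where $D_q$ is the Jackson derivative, $\deg\Phi\leqslant2$ and $\deg\Psi=1$. Let $\chi_0,\chi_1,\ldots$ be the eigenvalues and $W$ the weight. By \cite[Theorem 1 and Corollary 1]{LZ}, the member $y$ of degree $\ell$ satisfies
\begin{equation}\label{LZeq}
 W^{-1}D_{q^{-1}}^k\bigl(W_k\,D_q^ky\bigr)=\prod_{j=0}^{k-1}(\chi_\ell-\chi_j)\;y,
 \qquad W_k(x)=\text{const}\cdot W(x)\prod_{j=0}^{k-1}\Phi(q^jx).
\end{equation}
By \cite[Theorem 2]{LZ}, the powers of $\cL_q$ expand in these operators through the $q$-Jacobi-Stirling numbers. We wish to keep three features of \eqref{LZeq}: the derivative does not depend on $\Phi$ and $\Psi$, the weight is an explicit product, and the eigenvalue is a generalised factorial.

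Fix the number $n\geqslant1$ of variables. All partitions have at most $n$ parts, and $\nu\leqslant\lambda$ means that $\nu_1+\dots+\nu_i\leqslant\lambda_1+\dots+\lambda_i$ for all $i$. Let $q$ and $t=q^\theta$ be nonzero complex numbers with $q^it^j\neq1$ for $(i,j)\in\N^2\setminus\{(0,0)\}$, where $\N=\{0,1,\ldots\}$. We put
$$
 z_i=q^{x_i},\qquad [u]=q^{-u/2}-q^{u/2},\qquad [u]_k=[u][u+1]\cdots[u+k-1].
$$
The shifts are $T^\gamma f(x)=f(x+\gamma)$ and $T_i=T^{1_i}$, where $1_i$ is a unit vector. We abbreviate $(\xi;q)_k$ to $(\xi)_k$, and an exponent $\pm$ indicates a product over both signs. Let $\cP$ be the space of symmetric polynomials in the $z_i+z_i^{-1}$. The sums $m_\lambda$ of the distinct monomials obtained from $z^\lambda$ by permutations and inversions form a basis of $\cP$.

Given a polynomial $\phi(\xi)=\phi_0+\phi_1\xi+\dots+\phi_4\xi^4$, Koornwinder's operator \cite{K1} is
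\begin{equation}\label{L}
 \cL=\sum_{i=1}^n\sum_{\epsilon=\pm1}\frac{\phi(z_i^\epsilon)}{(1-z_i^{2\epsilon})(1-qz_i^{2\epsilon})}
 \prod_{j\neq i}\frac{1-tz_i^\epsilon z_j^{\pm}}{1-z_i^\epsilon z_j^{\pm}}\;(T_i^\epsilon-1).
\end{equation}
It is triangular in the basis $m_\lambda$, with diagonal entries
$$
 \chi_\lambda=\sum_{i=1}^n\bigl(\omega_i(\lambda_i)-\omega_i(0)\bigr),\qquad
 \omega_i(u)=t^{i-1}\bigl(\phi_0\,q^{-u}+\phi_4\,t^{2n-2i}q^{u-1}\bigr).
$$
Whenever $\chi_\nu\neq\chi_\lambda$ for all $\nu<\lambda$, it has a unique eigenfunction $P_\lambda=m_\lambda+\sum_{\nu<\lambda}c_\nu m_\nu$. We speak of the \emph{positive case} when $0<q<1$, $\theta>0$, and $\phi(\xi)=\prod_{r=1}^4(1-t_r\xi)$ has real coefficients with all $|t_r|<1$. The $P_\lambda$ are then an orthogonal basis of $\cP$ for
$$
 \langle f,g\rangle=\int fg\,W,\qquad
 W=\prod_i\frac{(z_i^{\pm2})_\infty}{\prod_r(t_rz_i^\pm)_\infty}\prod_{i<j}\frac{(z_i^\pm z_j^\pm)_\infty}{(tz_i^\pm z_j^\pm)_\infty},
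$$
see \cite{K1}. Integrals are taken over the torus $|z_i|=1$ with its Haar measure. For $n=1$ we obtain the Askey-Wilson polynomials \cite{AW}, and every operator $\cL_q$ is a limit of \eqref{L} (see \S\ref{sec:limit}).

The factorials in \eqref{LZeq} are replaced by Okounkov's interpolation polynomials \cite{Ok}. For the box $\square$ in row $i$ and column $j$ of a partition $\mu$, put $\kappa(\square)=j-1-\theta(i-1)$, and let
\begin{equation}\label{Xi}
 \Xi_\lambda(\mu)=\sum_{\sT}\psi_\sT\prod_{\square\in\mu}
 \Bigl(\omega_{\sT(\square)}(\lambda_{\sT(\square)})-\omega_{\sT(\square)}(\kappa(\square))\Bigr).
\end{equation}
The sum runs over the reverse tableaux of shape $\mu$, whose entries lie in $\{1,\ldots,n\}$ and decrease weakly along rows and strictly down columns. The $\psi_\sT$ are the coefficients in the tableau formula $M_\mu(\eta)=\sum_\sT\psi_\sT\prod_\square\eta_{\sT(\square)}$ for the Macdonald polynomial \cite[VI.7]{Mac}.

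Commuting operators with the eigenvalues \eqref{Xi} are known to exist. For one column they are van Diejen's operators \cite{vD}, see \cite{KNS}, and these generate all the others. Explicit operators of row type were obtained from a kernel identity by Masuda \cite{Mas}. Our concern is whether these operators have a factorised form like \eqref{LZeq}. For $\mu=m^n$, and hence for $n=1$, such a form follows by iterating the shift operators of Rains \cite{Ra}, and we claim no novelty there. For $q=1$ and the special parameters of Hermitian symmetric spaces, it is provided by Shimura's operators \cite{Sh}, whose eigenvalues were identified by Sahi and Zhang \cite{SZ}. For general parameters and $n\geqslant2$ we know of no such result even for $\mu=(2)$, the direct analogue of the fourth order equation in \eqref{LZeq}. We settle the question for the following partitions.

\begin{definition}\label{def:mf}
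A partition $\mu$ is \emph{multiplicity free} if it has one of the forms below, with $m,k\in\N$. The last column lists the contents $\alpha$ of its tableaux, where $\beta\in\N^n$ and $|\beta|=k$.
$$
\begin{array}{lll}
 \text{\rm(I)}&\mu=m^n+(k,0^{n-1}),&\alpha=m^n+\beta;\\
 \text{\rm(II)}&\mu=m^n+(k^{n-1},0),&\alpha=(m+k)^n-\beta;\\
 \text{\rm(III)}&\mu=m^n+(1^k,0^{n-k}),\quad&\alpha=m^n+\beta,\ \ \beta\in\{0,1\}^n.
\end{array}
$$
\end{definition}

These are exactly the shapes for which a tableau is determined by its content \cite{Ho}. When $n\leqslant2$ every partition is of this kind. The coefficient $\psi_\alpha$ of the tableau of content $\alpha$ is $\frac{(q)_k}{(t)_k}\prod_i\frac{(t)_{\beta_i}}{(q)_{\beta_i}}$ in types I and II, and is $1$ in type III.

The derivatives are constructed by doubling the number of variables. Let $a,b$ run over $1<1'<2<2'<\dots<n<n'$, and attach to $\beta\in\N^n$ and $x$ the coordinates
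\begin{equation}\label{e}
 e_i=\tfrac12\beta_i+x_i,\qquad e_{i'}=\tfrac12\beta_i-x_i,\qquad v_a=q^{e_a}.
\end{equation}
A family $F=(F_\beta(x))_{|\beta|=k}$, said to be of level $k$, is regarded as a single function $F(e)$. We define two families of level $k+1$ by
\begin{align}
 (DF)(e)&=\frac1{[k+1]}\sum_a\ \prod_{b\neq a}\frac{[e_a+e_b]}{[e_b-e_a]}\;F(e-1_a),\label{D}\\
 (\wD F)(e)&=\frac1{[k+1]}\sum_{|A|=n+1}
 \frac{\prod_{a<b\in A}[e_a+e_b]\prod_{a<b\in B}[e_a+e_b+\theta]}{\prod_{a\in A,\,b\in B}[e_a-e_b]}\;
 F\bigl(e-\tfrac12 1_A+\tfrac12 1_B\bigr),\label{Dt}
\end{align}
where $B$ is the complement of $A$. A term that would make some $\beta_i$ negative contains the factor $[e_i+e_{i'}]=[0]$ and is omitted. For $I\subseteq\{1,\ldots,n\}$ we also use Rains's lowering operator in the variables indexed by $I$,
\begin{equation}\label{nabla}
 \nabla_I=\sum_{\epsilon\in\{\pm1\}^I}\ \prod_{i\in I}\frac1{[2\epsilon_ix_i]}
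 \prod_{i<j\in I}\frac{[\epsilon_ix_i+\epsilon_jx_j+\theta]}{[\epsilon_ix_i+\epsilon_jx_j]}\;T^{\epsilon/2},
 \qquad\nabla=\nabla_{\{1,\ldots,n\}}.
\end{equation}
In types I, II and III respectively, we set
$$
 \cD_\alpha f=(D^k\nabla^mf)_\beta,\qquad \cD_\alpha f=(\wD^k\nabla^mf)_\beta,\qquad
 \cD_\alpha f=\nabla_{\{i:\,\beta_i=1\}}\nabla^mf .
$$
These operators do not depend on $\phi$. The corresponding weights are
\begin{equation}\label{Wa}
 W_\alpha=t^{2\sum_i(i-1)\mu_i}\,\psi_\alpha\prod_i
 \frac{q^{-\binom{\alpha_i}2}(z_i^{\pm2})_\infty}{\prod_r(t_rq^{\alpha_i/2}z_i^\pm)_\infty}\ \prod_{i<j}w_{\beta_i,\beta_j}(z_i,z_j),
\end{equation}
where
$$
 w_{h,h'}(z_i,z_j)=q^{2h'}\bigl(1-q^{(h-h')/2}z_i^\pm z_j^\pm\bigr)
 \frac{(q^{1+(h+h')/2}z_i^\pm z_j^\pm)_\infty}{(tq^{(h+h')/2}z_i^\pm z_j^\pm)_\infty},
$$
except that in type III the factor $w_{1,1}$ is replaced by $w_{0,0}$. The dependence of $\cD_\alpha$ and $W_\alpha$ on $\mu$ is not shown. Finally, the transpose of a difference operator is defined by $\tr(c\,T^\gamma)=T^{-\gamma}\circ c$.

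\begin{thm}\label{thm1}
Let $\mu$ be multiplicity free and let $\phi$ be any polynomial of degree at most $4$. The operator
\begin{equation}\label{Lmu}
 \cL_\mu f=\frac1W\sum_\alpha\tr\cD_\alpha\bigl(W_\alpha\,\cD_\alpha f\bigr)
\end{equation}
maps $\cP$ into itself, commutes with $\cL$, and is triangular in the basis $m_\lambda$ with diagonal entries $\Xi_\lambda(\mu)$. In particular, whenever $P_\lambda$ is defined,
$$
 \cL_\mu P_\lambda=\Xi_\lambda(\mu)\,P_\lambda .
$$
\end{thm}

Only the quotients $W_\alpha(x-\gamma)/W(x)$ occur in \eqref{Lmu}. They are rational in $z$ and homogeneous polynomials in $\phi$ (Lemma \ref{lem:weight}), and this is how \eqref{Lmu} is read for arbitrary $\phi$. An expanded formula for $\cL_{(k)}$ is given in \S\ref{sec:row}. Equation \eqref{LZeq} is a limit of the case $n=1$.

In the positive case \eqref{Lmu} is a sum of squares, and Hahn's property takes a vector-valued form.

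\begin{cor}\label{cor1}
In the positive case, let $\mu$ be multiplicity free. Then $W_\alpha\geqslant0$ on the torus, $\cD_\alpha$ sends real elements of $\cP$ to real polynomials in the $z_i+z_i^{-1}$, and
\begin{equation}\label{form}
 \langle\cL_\mu f,g\rangle=\sum_\alpha\int(\cD_\alpha f)(\cD_\alpha g)\,W_\alpha,\qquad f,g\in\cP .
\end{equation}
Hence the vectors $(\cD_\alpha P_\lambda)_\alpha$ are mutually orthogonal for the weights $W_\alpha$, with squared norms $\Xi_\lambda(\mu)\langle P_\lambda,P_\lambda\rangle$. They vanish unless $\lambda\supseteq\mu$.
\end{cor}

The powers of $\cL$ are governed by numbers $\JS_k^\mu$ indexed by partitions, which are defined in Section \ref{sec:JS}. For $\mu=(j)$ they are rescaled $q$-Jacobi-Stirling numbers of \cite{LZ}.

\begin{thm}\label{thm2}
For every partition $\mu$ there is a polynomial $\cL_\mu$ in the commuting operators $\cL_{(1)},\ldots,\cL_{(n)}$ with diagonal entries $\Xi_\lambda(\mu)$, equal to \eqref{Lmu} when $\mu$ is multiplicity free, such that on $\cP$
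$$
 \cL^k=\sum_{|\mu|\leqslant k}\JS_k^\mu\;\cL_\mu,\qquad k\geqslant0 .
$$
In the positive case $\JS_k^\mu\geqslant0$.
\end{thm}

The Jacobi-Stirling numbers were introduced in order to express the quadratic form of a power of the Jacobi operator as a weighted Sobolev norm \cite{Ev}. Up to a constant that does not depend on $n$, the one-row operators suffice for this purpose. For real $f\in\cP$, write $\|f\|_j^2=\sum_{|\alpha|=j}\int(\cD_\alpha f)^2W_\alpha$, with $\cD_\alpha$ and $W_\alpha$ taken for $\mu=(j)$.

\begin{cor}\label{cor2}
In the positive case, every real $f\in\cP$ satisfies
$$
 \sum_{j=0}^k\JS_k^{(j)}\|f\|_j^2\ \leqslant\ \langle\cL^kf,f\rangle\ \leqslant\ \Bigl(\frac2{1-t}\Bigr)^k\sum_{j=0}^k\JS_k^{(j)}\|f\|_j^2 .
$$
If $f$ has degree at most $N$ in each $z_i+z_i^{-1}$, then $\|f\|_k^2\leqslant\Xi_{N^n}((k))\|f\|_0^2$. If $f$ is orthogonal to all such polynomials, then $\|f\|_k^2\geqslant\Xi_{(N+1)}((k))\|f\|_0^2$. The last two constants are best possible.
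\end{cor}

For $n\geqslant3$ there are partitions that are not multiplicity free, the first being $(2,1)$. For those we do not prove that $\cL_\mu$ is a sum of squares; see Remark \ref{rem:open}.

Section \ref{sec:JS} treats the eigenvalues and the numbers $\JS_k^\mu$. The four statements above are proved in Section \ref{sec:proofs}. Section \ref{sec:cases} contains the expanded one-row operators and the passage to the $q$-classical setting of \cite{LZ}.

\section{The $q$-Jacobi-Stirling numbers in several variables}\label{sec:JS}

\subsection{Properties of the eigenvalues}
Let $I_\mu(\eta)$ be the polynomial obtained from \eqref{Xi} on replacing each $\omega_i(\lambda_i)$ by an indeterminate $\eta_i$. If $\phi_0\phi_4\neq0$, put $\zeta^2=\phi_4/(q\phi_0)$, $c=\phi_0\zeta t^{n-1}$ and $\eta_i=c(y_i+y_i^{-1})$. Then $I_\mu=c^{|\mu|}P^{\rm ip}_\mu(y;q,t,\zeta)$ in the notation of \cite[\S5.3, \S6.2]{K2}. We use the following results of Okounkov \cite{Ok}:
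\begin{itemize}
\item $I_\mu$ is symmetric, and its part of top degree is $M_\mu$;
\item $\Xi_\lambda(\mu)=0$ unless $\lambda\supseteq\mu$, and $\Xi_\mu(\mu)\neq0$ for generic parameters.
\end{itemize}
The symmetry and the vanishing are identities in the parameters, so they hold for every $\phi$. Note that $\Xi_\lambda((1))=\chi_\lambda$.

The next lemma is essentially known, see Chen and Sahi \cite{CS}. We give the proof because our range includes $\phi_4\leqslant0$. For a partition $\nu=\mu+1_j$, let
$$
 \psi'_{\nu/\mu}=\prod_{i<j}\frac{(1-q^{\mu_i-\mu_j}t^{j-i-1})(1-q^{\nu_i-\nu_j}t^{j-i+1})}{(1-q^{\mu_i-\mu_j}t^{j-i})(1-q^{\nu_i-\nu_j}t^{j-i})},
$$
so that $M_{(1)}M_\mu=\sum_\nu\psi'_{\nu/\mu}M_\nu$ by \cite[VI.6]{Mac}.

\begin{lem}\label{lem:pieri}
We have $(I_{(1)}-\chi_\mu)I_\mu=\sum_\nu\psi'_{\nu/\mu}I_\nu$. In the positive case $\Xi_\lambda(\mu)$ is nonnegative, and nondecreasing in $\lambda$ with respect to inclusion.
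\end{lem}

\begin{proof}
The difference of the two sides is symmetric of degree at most $|\mu|$, so it is a combination of the $I_\lambda$ with $|\lambda|\leqslant|\mu|$. It vanishes at $\eta_i=\omega_i(\lambda_i)$ for all these $\lambda$. By triangularity it is zero for generic parameters, and hence always.

Now consider a nonzero term of \eqref{Xi} in the positive case. The sequence $\lambda_{\sT(1,j)}$ is nondecreasing in $j$, and $\lambda_{\sT(1,j)}\neq j-1$. By induction $\lambda_{\sT(1,j)}\geqslant j$. Thus a box in row $r$ and column $j$ with entry $i$ has $\lambda_i\geqslant j$ and $i+r-1\leqslant n$. Its factor
$$
 t^{i-1}\bigl(q^{-\lambda_i}-t^{r-1}q^{1-j}\bigr)\bigl(1-\phi_4t^{2n-2i-r+1}q^{\lambda_i+j-2}\bigr)
$$
is positive, since $|\phi_4|<1$. The case $r=1$ of this expression shows that $\omega_i$ increases on $\N$, so the term is nondecreasing in $\lambda$. Since $\psi_\sT>0$, the lemma follows.
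\end{proof}

\subsection{Combinatorial interpretation}
Define the numbers $\JS_k^\mu$ by
\begin{equation}\label{JSdef}
 I_{(1)}^k=\sum_{|\mu|\leqslant k}\JS_k^\mu\,I_\mu .
\end{equation}
(Stirling numbers indexed by pairs of partitions were studied by Coskun \cite{Co}.) Lemma \ref{lem:pieri} gives the triangular recurrence
$\JS_{k+1}^\nu=\chi_\nu\JS_k^\nu+\sum_\mu\psi'_{\nu/\mu}\JS_k^\mu$, where $\mu$ is obtained from $\nu$ by removing a box. Iterating it yields a sum over standard tableaux.

\begin{prop}\label{prop:JS}
Let $p=|\mu|\leqslant k$, and let $h_r$ be the complete symmetric polynomial of degree $r$. Then
$$
 \JS_k^\mu=\sum_{\emptyset=\mu^0\subset\mu^1\subset\dots\subset\mu^p=\mu}
 h_{k-p}(\chi_{\mu^0},\ldots,\chi_{\mu^p})\prod_{j=1}^p\psi'_{\mu^j/\mu^{j-1}},
$$
where each inclusion adds one box. In the positive case every term is nonnegative.
\end{prop}

For a single row this reads $\JS_k^{(j)}=h_{k-j}(\chi_{(0)},\ldots,\chi_{(j)})$, with $\chi_{(j)}=(q^{-j}-1)(\phi_0-\phi_4t^{2n-2}q^{j-1})$. In the notation of \cite{LZ}, for $\phi_4\neq0$,
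\begin{equation}\label{JSrow}
 \JS_k^{(j)}=\bigl(\phi_4t^{2n-2}(1-q^{-1})^2\bigr)^{k-j}\,\JS_k^j(\mathsf z;q^{-1}),\qquad
 1+(1-q)\mathsf z=\frac{q\phi_0}{\phi_4t^{2n-2}} .
\end{equation}
For $\phi_4=0$ we get the $q$-Stirling numbers, $\JS_k^{(j)}=(\phi_0(q^{-1}-1))^{k-j}S_{q^{-1}}(k,j)$.

\section{Even order $q$-differential equations for the Koornwinder polynomials}\label{sec:proofs}

As in the work of Macdonald and Koornwinder, we diagonalise an operator by showing that it is both symmetric and triangular. What makes this possible here is that the weights $W_\alpha$ of one level are, up to antiperiodic factors, restrictions of a single function that is antisymmetric in the $2n$ coordinates \eqref{e}. Until the end of \S\ref{sec:lead} we work in the positive case.

\subsection{Background}
Let $\cO$ be the ring of convergent power series in $z_1/z_2,\ldots,z_{n-1}/z_n$ and $z_n$. For $\nu\in\mathbb C^n$ we write $f\approx c\,z^\nu$ if $z^{-\nu}f$ lies in $\cO$ and has constant term $c$, which may be zero. Two standard facts will be used.
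\begin{itemize}
\item[(A)] An element $f\in\cP$ satisfies $f\approx c\,z^{-\lambda}$ if and only if $f-c\,m_\lambda$ is a combination of the $m_\nu$ with $\nu<\lambda$.
\item[(B)] If a symmetric rational function becomes a Laurent polynomial on multiplication by the Vandermonde product, then it is itself a Laurent polynomial. The same holds for invariance under permutations and inversions, with the Weyl denominator $\prod_i(1-z_i^2)\prod_{i<j}(1-z_iz_j^\pm)$.
\end{itemize}

Let $\mathcal Q_k$ be the space of those families of level $k$ that arise, through \eqref{e}, from a symmetric Laurent polynomial in the $2n$ variables $v_a$. Let $\mathcal E_k$ be the space of families $(g(z_I;z_{I^c}))_{|I|=k}$, where $g$ is a polynomial in the $z_i+z_i^{-1}$ that is symmetric within each of the two groups of variables. Then $\mathcal Q_0=\mathcal E_n=\cP$.

The map $f\mapsto(\cD_\alpha f)_\alpha$ is a composition $S_p\cdots S_1$ of \emph{steps}. Each step leads from one multiplicity free partition to another:
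$$
\begin{array}{lll}
 D: & m^n+(k)\ \to\ m^n+(k+1), & \mathcal Q_k\to\mathcal Q_{k+1};\\
 \wD: & m^n+(k^{n-1})\ \to\ m^n+((k+1)^{n-1}),\quad & \mathcal Q_k\to\mathcal Q_{k+1};\\
 (\nabla_I)_{|I|=k}:\quad & m^n\ \to\ m^n+(1^k), & \cP\to\mathcal E_k .
\end{array}
$$
All descriptions of the partition $m^n$ in Definition \ref{def:mf} give the same weight \eqref{Wa}.

The component $(SF)_\alpha$ of a step is a sum of terms $c(x)F_{\alpha^-}(x+\gamma)$, where $\alpha^-$ is a content of the smaller partition. For each $i$, either $\alpha_i-\alpha_i^-=1$ and $\gamma_i=\pm\frac12$, or $\alpha_i-\alpha_i^-\in\{0,2\}$ and $\gamma_i=0$. Therefore
\begin{equation}\label{box}
 \cD_\alpha=\sum_\gamma c_\gamma\,T^\gamma,\qquad\text{with }\ \tfrac12\alpha_i\pm\gamma_i\in\N\ \text{ for all } i .
\end{equation}
We define the formal adjoint $S^*$ by letting the term $c(x)F_{\alpha^-}(x+\gamma)$ contribute
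\begin{equation}\label{adj}
 r(x)\,G_\alpha(x-\gamma),\qquad r(x)=\frac{W_\alpha(x-\gamma)\,c(x-\gamma)}{W_{\alpha^-}(x)},
\end{equation}
to $(S^*G)_{\alpha^-}$. The intermediate weights cancel in a composition, and so
\begin{equation}\label{chain}
 \cL_\mu=S_1^*\cdots S_p^*\,S_p\cdots S_1 .
\end{equation}

\subsection{The adjoint operators}

\begin{lem}\label{lem:adj}
Each step $S$ acts between the spaces listed above, and $S^*$ acts between them in the opposite direction. For $F$ and $G$ in these spaces,
\begin{equation}\label{parts}
 \sum_\alpha\int(SF)_\alpha\,G_\alpha\,W_\alpha=\sum_{\alpha^-}\int F_{\alpha^-}\,(S^*G)_{\alpha^-}\,W_{\alpha^-}.
\end{equation}
\end{lem}

\begin{proof}
In this proof $C$ stands for nonzero constants that depend only on $q,t,n,m,k$.

\emph{The weights.} The function $\vartheta(u)=q^{2u^2-u}(q^{2u})_\infty(q^{1-2u})_\infty$ satisfies $\vartheta(u+\frac12)=-\vartheta(u)$. We have
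$$
 q^{-\binom{\beta_i}2}(z_i^{\pm2})_\infty=\vartheta(x_i)\,q^{-e_i^2-e_{i'}^2}(v_i-v_{i'}),\qquad
 \frac{(t)_{\beta_i}}{(q)_{\beta_i}}=C\,\frac{(qv_iv_{i'})_\infty}{(tv_iv_{i'})_\infty}.
$$
Also, $w_{\beta_i,\beta_j}$ is the product of $(v_a-v_b)(qv_av_b)_\infty/(tv_av_b)_\infty$ over $a\in\{i,i'\}$ and $b\in\{j,j'\}$. In types I and II the difference $\sum\binom{\alpha_i}2-\sum\binom{\beta_i}2$ depends only on $n,m,k$. Hence
\begin{equation}\label{Wsym}
 W_\alpha=C\prod_i\vartheta(x_i)\ \prod_a\frac{q^{-e_a^2}}{\prod_r(t_r\hat v_a)_\infty}\
 \prod_{a<b}(v_a-v_b)\frac{(qv_av_b)_\infty}{(tv_av_b)_\infty},
\end{equation}
where $\hat v_a=q^{m/2}v_a$ in type I and $\hat v_a=q^{(m+k)/2}/v_a$ in type II.

\emph{The step $D$.} The coefficients in \eqref{D} are $[k+1]^{-1}\prod_{b\neq a}(1-v_av_b)/(v_a-v_b)$. Under $e\mapsto e+1_a$ the weight \eqref{Wsym} is multiplied by
$$
 C\,\frac{\phi(\hat v_a)}{v_a^2}\prod_{b\neq a}\frac{qv_a-v_b}{v_a-v_b}\cdot\frac{1-tv_av_b}{1-qv_av_b}.
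$$
Thus \eqref{adj} gives
\begin{equation}\label{Dstar}
 (D^*G)(e)=C\sum_a\frac{\phi(\hat v_a)}{v_a^2}\prod_{b\neq a}\frac{1-tv_av_b}{v_b-v_a}\;G(e+1_a).
\end{equation}
For $m=0$ the constant in the weight quotient is $-q^{-1}(1-q^{k+1})/(1-tq^k)$, so the constant in \eqref{Dstar} is $q^{(k-1)/2}/(1-tq^k)$.

\emph{The step $\wD$.} Since $\prod_av_a$ depends only on the level, the coefficients in \eqref{Dt} are
$$
 C\prod_{b\in B}v_b^2\ \frac{\prod_{a<b\in A}(1-v_av_b)\prod_{a<b\in B}(1-tv_av_b)}{\prod_{a\in A,\,b\in B}(v_a-v_b)} .
$$
Call the pair $\{i,i'\}$ \emph{split} if it meets both $A$ and $B$. The shift $e\mapsto e+\frac121_A-\frac121_B$ moves $x_i$ exactly for the split pairs. Their number has the parity of $n+1$, so the sign contributed by $\prod_i\vartheta(x_i)$ does not depend on $A$. As the level passes from $k$ to $k+1$, the quantity $\hat v_a$ is unchanged for $a\in A$ and is multiplied by $q$ for $a\in B$. The weight is therefore multiplied by
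$$
 C\prod_{b\in B}v_b^2\,\phi(\hat v_b)\prod_{a\in A,\,b\in B}\frac{qv_a-v_b}{v_a-v_b}
 \prod_{a<b\in A}\frac{1-tv_av_b}{1-qv_av_b}\prod_{a<b\in B}\frac{1-v_av_b}{1-tv_av_b/q}.
$$
It follows that $(\wD^*G)(e)$ is the sum over $A$ of $G(e+\frac121_A-\frac121_B)$ times
\begin{equation}\label{Dtstar}
 C\prod_{b\in B}v_b^4\,\phi(\hat v_b)\
 \frac{\prod_{a<b\in A}(1-tv_av_b)\prod_{a<b\in B}(1-v_av_b)}{\prod_{a\in A,\,b\in B}(v_a-v_b)} .
\end{equation}
All subsets $A$ of size $n+1$ may be included in this sum, because \eqref{Dtstar} vanishes when $i,i'\in B$ and $\beta_i=0$.

\emph{The step $(\nabla_I)$.} Here $w_{1,0}=w_{0,1}=(q^{1/2}z_i^\pm z_j^\pm)_\infty/(tq^{1/2}z_i^\pm z_j^\pm)_\infty$. With $y_i=z_i^{\epsilon_i}$, the quotient $W_\alpha(x+\epsilon/2)/W_{m^n}(x)$ equals
$$
 C\prod_{i\in I}\phi(q^{m/2}y_i)\frac{1-1/(qy_i^2)}{1-y_i^2}
 \prod_{i<j\in I}\frac{1-1/(qy_iy_j)}{1-t/(qy_iy_j)}\cdot\frac{1-ty_iy_j}{1-y_iy_j}
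 \prod_{i\in I,\,j\notin I}\frac{1-ty_iz_j^\pm}{1-y_iz_j^\pm}.
$$
So the adjoint sends $G$ to
\begin{equation}\label{nstar}
 C\sum_{I,\epsilon}\ \prod_{i\in I}\frac{\phi(q^{m/2}y_i)}{y_i(1-y_i^2)}
 \prod_{i<j\in I}\frac{1-ty_iy_j}{1-y_iy_j}\prod_{i\in I,\,j\notin I}\frac{1-ty_iz_j^\pm}{1-y_iz_j^\pm}\;G_I(x+\epsilon/2).
\end{equation}

The operators $D$, $\wD$, $D^*$ and $\wD^*$ are symmetric in the $v_a$, and their denominators divide the Vandermonde product. Likewise $\nabla_If$ is invariant under permutations and inversions of the $z_i$ with $i\in I$, the sum \eqref{nstar} is invariant under those of all the $z_i$, and their denominators divide the respective Weyl denominators. The first assertion now follows from (B).

\emph{The contours.} Take one term on the left of \eqref{parts} and replace $x$ by $x-\gamma$. We obtain the integral of $r(x)W_{\alpha^-}(x)F_{\alpha^-}(x)G_\alpha(x-\gamma)$ over the torus $\operatorname{Re}x=\gamma$. Since $F$ and $G$ are Laurent polynomials, it suffices to show that $rW_{\alpha^-}$ has no pole on the tori $\operatorname{Re}x=\tau\gamma$, $0\leqslant\tau\leqslant1$.

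The denominator of $r$ cancels against factors in the numerator of $W_{\alpha^-}$. On these tori each product $(\xi)_\infty$ in the denominator of $W_{\alpha^-}$ has $|\xi|<q^{-1}$, so only its first factor $1-\xi$ can vanish. The arguments $\xi$ that can reach modulus $1$ are as follows.
\begin{itemize}
\item For $D$, only $|v_a|$ can exceed $1$. The arguments are $t_r\hat v_a$ and $tv_av_b$.
\item For $\wD$, we have $|v_a|\leqslant q^{-\tau/2}$ on $A$ and $|v_b|\leqslant q^{\tau/2}$ on $B$. (If $j,j'\in B$, then $\beta_j\geqslant1$ at the lower level.) The arguments are $tv_av_b$ with $a,b\in A$, and $t_r\hat v_b$ with $b\in B$.
\item For $\nabla_I$, they are $t_rq^{m/2}y_i$, $ty_iy_j$ and $ty_iz_l^{\pm1}$, with $i,j\in I$ and $l\notin I$.
\end{itemize}
In every case $1-\xi$ is a factor of the numerator of $r$, by \eqref{Dstar}, \eqref{Dtstar} and \eqref{nstar}. This proves \eqref{parts}.
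\end{proof}

\subsection{Leading terms}\label{sec:lead}

\begin{lem}\label{lem:lead}
The coefficients in \eqref{box} satisfy $c_\gamma\approx\bar c_\gamma z^\alpha$ for some constants $\bar c_\gamma$. If $\sT$ is the tableau of content $\alpha$, then for all $\lambda\in\mathbb C^n$
$$
 d_\alpha(\lambda):=\sum_\gamma\bar c_\gamma\,q^{-\lambda\cdot\gamma}
 =\pm\prod_{\square\in\mu}\bigl[\lambda_{\sT(\square)}-\kappa(\square)\bigr],
$$
with a sign that does not depend on $\lambda$.
\end{lem}

\begin{proof}
We shall see that every coefficient of a step lies in $z^{\alpha-\alpha^-}\cO$, which gives the first assertion. Then $\cD_\alpha z^{-\lambda}\approx d_\alpha(\lambda)z^{\alpha-\lambda}$. We compute this leading term one step at a time, for generic $\lambda$.

\emph{The step $\nabla_I$.} In \eqref{nabla} we have $1/[2\epsilon_ix_i]\approx\epsilon_iz_i$, and the factor indexed by $i<j$ is $\approx t^{-\epsilon_i/2}$. The sum over $\epsilon$ factorises:
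$$
 \nabla_Iz^{-\lambda}\approx\prod_{i\in I}\bigl[\lambda_i+\theta\,\#\{j\in I:j>i\}\bigr]\;z^{1_I-\lambda}.
$$
This is the required product for a first column with entries $I$. Hence $\nabla^m$ accounts for the first $m$ columns of $\sT$ and replaces $\lambda$ by $\lambda-m^n$. This settles type III, and in the other two types we may take $m=0$.

From now on $|\beta|=k+1$ and $s_i=\beta_{i+1}+\dots+\beta_n$. The identities between brackets used below all follow from $[u+w][u-w]=q^u+q^{-u}-q^w-q^{-w}$.

\emph{The step $D$.} The required product is $\pi_\beta=\prod_i\prod_{j=s_i}^{s_{i-1}-1}[\lambda_i-j]$. Assume that $F_{\beta^-}\approx\pi_{\beta^-}z^{\beta^--\lambda}$ at level $k$. The coefficients of $[k+1]D$ for $a=i$ and $a=i'$ are
$$
 \approx-[\beta_i]\,q^{-s_i}z_i\qquad\text{and}\qquad\approx[\beta_i]\,q^{s_i}z_i ,
$$
and they come with the shifts $x_i\mapsto x_i-\frac12$ and $x_i\mapsto x_i+\frac12$. With $Y_i=\lambda_i+1$ we get
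$$
 [k+1](DF)_\beta\approx\sum_i[\beta_i]\,[Y_i-s_i-s_{i-1}]\,\pi_{\beta-1_i}\;z^{\beta-\lambda}.
$$
Put $\Pi_i=\prod_{h\leqslant i}[Y_h-s_h]/[Y_h-s_{h-1}]$. For $\beta_i>0$ we have $\pi_{\beta-1_i}=\pi_\beta\Pi_{i-1}/[Y_i-s_{i-1}]$. Moreover
$$
 [\beta_i][Y_i-s_i-s_{i-1}]=[s_{i-1}][Y_i-s_{i-1}]-[s_i][Y_i-s_i].
$$
So the $i$th term is $\pi_\beta([s_{i-1}]\Pi_{i-1}-[s_i]\Pi_i)$, and the sum telescopes to $[k+1]\pi_\beta$.

\emph{The step $\wD$.} The first $\beta_1$ columns of $\sT$ omit the entry $1$, the next $\beta_2$ omit $2$, and so on. With $p_i=\beta_1+\dots+\beta_i$, the required product is
$$
 \pi_\beta=\prod_i\ \prod_{j=0}^{p_{i-1}-1}[\lambda_i+\theta(n-i)-j]\prod_{j=p_i}^{|\beta|-1}[\lambda_i+\theta(n-i-1)-j].
$$
Assume that $F_{\beta^-}\approx\pi_{\beta^-}z^{k^n-\beta^--\lambda}$ at level $k$. For a subset $A$ in \eqref{Dt}, let $n-i+\delta_i$ be the number of its elements greater than $i'$, and let $\ell_i=n-i-\delta_i$ be the corresponding number for $B$. Thus $\delta_0=1$ and $\delta_n=0$. The brackets that join an index $a\in\{i,i'\}$ to the indices greater than $i'$ have the following product, up to $\approx$:
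$$
\begin{array}{c|cc}
 & a=i & a=i'\\ \hline
 a\in A & v_i^{-\delta_i}q^{-s_i/2} & v_{i'}^{\delta_i}q^{s_i/2}\\[2pt]
 a\in B & (-1)^{\ell_i}v_i^{\delta_i}q^{-s_i/2}t^{-\ell_i/2} & (-1)^{\ell_i}v_{i'}^{-\delta_i}q^{s_i/2}t^{\ell_i/2}
\end{array}
$$
Including the bracket that joins $i$ to $i'$, the pair $\{i,i'\}$ contributes
\begin{itemize}
\item $[\beta_i]\,z_i^{-2\delta_i}$ if it lies in $A$, in which case $\delta_{i-1}=\delta_i+1$ and $\alpha_i=\alpha_i^-$;
\item $[\beta_i+\theta]\,z_i^{2\delta_i}$ if it lies in $B$, in which case $\delta_{i-1}=\delta_i-1$ and $\alpha_i=\alpha_i^-+2$;
\item $\epsilon(-1)^{\ell_i}(q^{-\delta_i\beta_i}t^{\ell_i/2})^\epsilon z_i$, with the shift $x_i\mapsto x_i-\epsilon/2$, if it is split. Here $\epsilon=1$ when $i\in A$ and $\epsilon=-1$ otherwise, $\delta_{i-1}=\delta_i$ and $\alpha_i=\alpha_i^-+1$.
\end{itemize}
The resulting monomial is $z^{\alpha-\alpha^-}\prod_{i<n}(z_i/z_{i+1})^{\delta_i(\delta_i-1)}$. Hence every coefficient lies in $z^{\alpha-\alpha^-}\cO$, and only the subsets with all $\delta_i\in\{0,1\}$ affect the leading term.

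Put $Y_i=\lambda_i+\theta(n-i-1)-k$ and $\varepsilon_i=(-1)^{n-i}$. Acting on $z_i^{k-\beta_i-\lambda_i}$, the two choices for a split pair add up to $\varepsilon_i[Y_i-\beta_i]$ if $\delta_i=1$, and to $-\varepsilon_i[Y_i+\theta+\beta_i]$ if $\delta_i=0$. The partial sums of $\beta^-$ are $p_i-1+\delta_i$, so
$$
 \frac{\pi_{\beta^-}}{\pi_\beta}=\prod_i\frac{[Y_i+s_i]^{1-\delta_i}}{[Y_i]\,[Y_i+\theta+s_{i-1}]^{1-\delta_{i-1}}}.
$$
The sum over $\delta_1,\ldots,\delta_{n-1}$ is therefore a product of matrices, with rows indexed by $\delta_{i-1}=1,0$ and columns by $\delta_i=1,0$:
$$
 [k+1](\wD F)_\beta\approx(1,0)\,K_1\cdots K_n\binom01\;\pi_\beta\,z^{\alpha-\lambda},
$$
$$
 K_i=\frac1{[Y_i]}\begin{pmatrix}
 \varepsilon_i[Y_i-\beta_i] & [\beta_i][Y_i+s_i]\\[4pt]
 \dfrac{[\beta_i+\theta]}{[Y_i+\theta+s_{i-1}]} & -\varepsilon_i\dfrac{[Y_i+\theta+\beta_i][Y_i+s_i]}{[Y_i+\theta+s_{i-1}]}
 \end{pmatrix}.
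$$
Sequences that lead to $\beta^-\notin\N^n$ contribute nothing, because of the factor $[\beta_i]$. Let $u_i$ be the column vector with entries $\varepsilon_i[s_i]$ and $1$. The identities
\begin{gather*}
 [Y_i-\beta_i][s_i]+[\beta_i][Y_i+s_i]=[Y_i][s_{i-1}],\\
 [Y_i+\theta+\beta_i][Y_i+s_i]-[\beta_i+\theta][s_i]=[Y_i][Y_i+\theta+s_{i-1}]
\end{gather*}
say that $K_iu_i=-\varepsilon_iu_{i-1}$. Since $u_n=\binom01$, the product of matrices equals $\pm[s_0]=\pm[k+1]$, with a sign that depends only on $n$. This completes the induction.
\end{proof}

\begin{lem}\label{lem:weight}
For $\gamma$ as in \eqref{box}, the quotient $W_\alpha(x+\gamma)/W(x)$ equals
\begin{equation}\label{phipart}
 \prod_i\ \prod_{0\leqslant j<\alpha_i/2+\gamma_i}\phi(q^jz_i)\prod_{0\leqslant j<\alpha_i/2-\gamma_i}\phi(q^j/z_i)
\end{equation}
times a rational function of $z$ that does not depend on $\phi$. With $\sigma_i=\phi_4t^{2n-2i}/q$,
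$$
 \frac{W_\alpha(x+\gamma)}{W(x)}\approx\psi_\alpha\prod_i(-t^{i-1})^{\alpha_i}\,\sigma_i^{\alpha_i/2-\gamma_i}\,(q^{\gamma_i}z_i)^{-2\alpha_i}.
$$
\end{lem}

\begin{proof}
The arguments of corresponding infinite products in $W_\alpha(x+\gamma)$ and $W(x)$ differ by integral powers of $q$. This gives the first assertion.

Put $g=\alpha_i/2-\gamma_i$. The $i$th factor of \eqref{phipart} is $\approx\phi_4^gq^{2g(g-1)}z_i^{-4g}$, and the products $(z_i^{\pm2})_\infty$ contribute $(-z_i^{-2})^{2\gamma_i}q^{-\gamma_i(2\gamma_i+1)}$. Together with $q^{-\binom{\alpha_i}2}$ they give $(-1)^{\alpha_i}(\phi_4/q)^g(q^{\gamma_i}z_i)^{-2\alpha_i}$. For $i<j$ we have
$$
 \frac{w_{h,h'}(q^{\gamma_i}z_i,q^{\gamma_j}z_j)}{w_{0,0}(z_i,z_j)}
 \approx q^{2h'}\prod_{\epsilon=\pm1}q^{-h'}t^{(h+h')/2-\gamma_i-\epsilon\gamma_j}=t^{h+h'-2\gamma_i}.
$$
The sum $E$ of $h+h'$ over all pairs $i<j$ is $(n-1)k$ in types I and II, and $k(n-k)$ in type III. In each type $E+2\sum_i(i-1)\mu_i=(n-1)|\alpha|$. Collecting the powers of $t$ gives the formula.
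\end{proof}

\subsection{The even order equations}

\begin{proof}[{\bf Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}]
We begin with the positive case. By \eqref{chain} and Lemma \ref{lem:adj}, the operator $\cL_\mu$ preserves $\cP$ and satisfies \eqref{form}. In particular it is symmetric. The factors of \eqref{Wa} come in complex conjugate pairs on the torus, so $W_\alpha\geqslant0$. The components of elements of $\mathcal Q_k$ and $\mathcal E_k$ are polynomials in the $z_i+z_i^{-1}$, and the steps preserve real coefficients.

To find the diagonal entries we may assume, by continuity, that $\phi_4\neq0$. Write $\sigma_i=q^{2\rho_i}$. By Lemma \ref{lem:lead}, $\cD_\alpha m_\lambda\approx d_\alpha(\lambda)z^{\alpha-\lambda}$. By Lemma \ref{lem:weight},
\begin{align*}
 \frac1W\,\tr\cD_\alpha(W_\alpha\cD_\alpha m_\lambda)
 &=\sum_\gamma\frac{W_\alpha(x-\gamma)}{W(x)}\,c_\gamma(x-\gamma)\,(\cD_\alpha m_\lambda)(x-\gamma)\\
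 &\approx\psi_\alpha\prod_i(-t^{i-1}q^{\rho_i})^{\alpha_i}\;d_\alpha(\lambda)\,d_\alpha(-\lambda-2\rho)\;z^{-\lambda}.
\end{align*}
In this product a box with entry $i$ and $\kappa=\kappa(\square)$ contributes
$$
 t^{i-1}q^{\rho_i}[\lambda_i-\kappa][\lambda_i+2\rho_i+\kappa]=\omega_i(\lambda_i)-\omega_i(\kappa).
$$
Thus the term $\alpha$ of \eqref{Lmu} produces exactly the tableau of content $\alpha$ in \eqref{Xi}, and $\cL_\mu m_\lambda\approx\Xi_\lambda(\mu)z^{-\lambda}$. By (A), $\cL_\mu$ is triangular with the stated diagonal.

It follows that $\cL_\mu P_\lambda-\Xi_\lambda(\mu)P_\lambda$ lies in the span of the $m_\nu$ with $\nu<\lambda$. It is also orthogonal to that span, because $\langle\cL_\mu P_\lambda,m_\nu\rangle=\langle P_\lambda,\cL_\mu m_\nu\rangle=0$. Hence it is zero. So $\cL_\mu$ and $\cL$ are both diagonal in the basis $P_\lambda$, and they commute. The last two statements of Corollary \ref{cor1} follow from \eqref{form} and the vanishing of $\Xi_\lambda(\mu)$.

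For general parameters, \eqref{phipart} shows that the coefficients of $\cL_\mu$ are homogeneous polynomials of degree $|\mu|$ in $\phi_0,\ldots,\phi_4$. They are rational in $z$ and in fixed roots of $q$ and $t$, and no denominator vanishes identically in $z$ under our assumption on $q$ and $t$. For fixed $\lambda$, the statements
$$
 \cL_\mu m_\lambda-\Xi_\lambda(\mu)m_\lambda\in\operatorname{span}\{m_\nu:\nu<\lambda\},\qquad
 \cL\cL_\mu m_\lambda=\cL_\mu\cL m_\lambda
$$
are algebraic conditions on the parameters, and they are homogeneous in $\phi$. Up to rescaling $\phi$, the positive case is Zariski dense, so they hold in general. Finally, $\cL_\mu P_\lambda$ is annihilated by $\cL-\chi_\lambda$ and lies in the span of the $m_\nu$ with $\nu\leqslant\lambda$. It therefore equals $\Xi_\lambda(\mu)P_\lambda$.
\end{proof}

\subsection{Powers of Koornwinder's operator}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
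The $j$th power sum occurs in $M_{(j)}$ with the nonzero coefficient $\frac{(q)_j}{(t)_j}\frac{1-t^j}{j(1-q^j)}$, see \cite[VI.2, VI.4]{Mac}. Hence $I_{(1)},\ldots,I_{(n)}$ freely generate the algebra of symmetric polynomials in $\eta$. Write $I_\mu=R_\mu(I_{(1)},\ldots,I_{(n)})$ and put $\cL_\mu=R_\mu(\cL_{(1)},\ldots,\cL_{(n)})$.

In the positive case all the operators \eqref{Lmu} are diagonal in the basis $P_\lambda$. So they commute, $\cL_{(1)}=\cL$, and the two definitions of $\cL_\mu$ agree for multiplicity free $\mu$. These identities extend to all parameters as in the preceding proof. The expansion of $\cL^k$ is the image of \eqref{JSdef} under the homomorphism $I_{(j)}\mapsto\cL_{(j)}$. The positivity is part of Proposition \ref{prop:JS}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor2}}]
By Corollary \ref{cor1}, all the quadratic forms involved are diagonal in the basis $P_\lambda$, so it suffices to compare eigenvalues. Let $\ell=\lambda_1$. By \eqref{JSdef}, Lemma \ref{lem:pieri} and Proposition \ref{prop:JS},
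$$
 \chi_{(\ell)}^k=\sum_j\JS_k^{(j)}\,\Xi_{(\ell)}((j))\leqslant\sum_j\JS_k^{(j)}\,\Xi_\lambda((j))\leqslant\chi_\lambda^k .
$$
Since $|\phi_4|<1$, we also have
$$
 \chi_\lambda\leqslant\chi_{\ell^n}=\frac{1-t^n}{1-t}\,(q^{-\ell}-1)(1-\phi_4q^{\ell-1}t^{n-1})\leqslant\frac2{1-t}\,\chi_{(\ell)} .
$$
This proves the two-sided estimate. The polynomials of degree at most $N$ in each variable are spanned by the $P_\lambda$ with $\lambda\subseteq N^n$, and every other $\lambda$ contains $(N+1)$. The remaining inequalities follow from the monotonicity in Lemma \ref{lem:pieri}, with equality for $f=P_{N^n}$ and $f=P_{(N+1)}$ respectively.
\end{proof}

\section{Particular cases}\label{sec:cases}

\subsection{The one-row operators}\label{sec:row}
For $\mu=(k)$ the iterations can be carried out in closed form. For $\gamma\in\N^{2n}$, put
$$
 H_\gamma(e)=\prod_{a<b}\frac{[e_a+\gamma_a-e_b-\gamma_b]}{[e_a-e_b]}\ \prod_{a,b}\frac1{[e_a-e_b+1]_{\gamma_a}} .
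$$

\begin{prop}
Let $e^0=(x_1,-x_1,\ldots,x_n,-x_n)$. Then
$\cL_{(k)}f=\sum_{|\gamma|=k}\Lambda_\gamma(x)\,(D^kf)(e^0+\gamma)$, where
\begin{align*}
 \Lambda_\gamma(x)&=\frac{t^{k(n-1)}[1]_k}{q^{k/2}\,[\theta]_k}\,H_\gamma(e^0)
 \prod_{a<b}[e^0_a+e^0_b+\theta]_{\gamma_a+\gamma_b}\ \prod_a\prod_{j=0}^{\gamma_a-1}\frac{\phi(q^{e^0_a+j})}{q^{2(e^0_a+j)}},\\
 (D^kf)(e)&=\sum_{\gamma:\ \gamma_i+\gamma_{i'}=e_i+e_{i'}}H_\gamma(-e)
 \prod_{a<b}[e_a+e_b-\gamma_a-\gamma_b+1]_{\gamma_a+\gamma_b}\;f(e-\gamma).
\end{align*}
\end{prop}

\begin{proof}
Let $U=\sum_a\prod_{b\neq a}[e_a-e_b]^{-1}T_a$, where $T_a$ raises $e_a$ by $1$. We claim that $U^k=[1]_k\sum_{|\gamma|=k}H_\gamma T^\gamma$; compare the row operators of type $A$ in \cite{NS}. With $u=e+\gamma$, the induction step $U^k=U^{k-1}U$ reduces to the classical partial fraction identity
$$
 \sum_a\frac{\prod_b[u_a-e_b]}{\prod_{b\neq a}[u_a-u_b]}=\Bigl[\sum_a(u_a-e_a)\Bigr].
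$$
For $m=0$, the operator \eqref{Dstar} from level $j+1$ to level $j$ is
$$
 D^*=\frac{q^{-1/2}t^{n-1}}{[\theta+j]}\sum_a\frac{\phi(v_a)}{v_a^2}\prod_{b\neq a}\frac{[e_a+e_b+\theta]}{[e_a-e_b]}\,T_a .
$$
The factors by which its coefficients differ from those of $U$ have the same product along every path from $e^0$ to $e^0+\gamma$. This gives $\Lambda_\gamma$. The same argument in the variables $-e$ gives the formula for $D^k$.
\end{proof}

The coefficients $\Lambda_\gamma$ have the shape of the terms of a Gustafson-Rakha series \cite{GR} of type $A_{2n-1}$. Note that the one-row derivatives depend neither on $\phi$ nor on $t$. For example, let $\mu=(2)$. Then $\cD_{(2,0,\ldots,0)}=\nabla_{\{1\}}^2$ is a multiple of the second Askey-Wilson derivative in $x_1$, and the mixed derivative is
$$
 \cD_{(1,1,0,\ldots,0)}=\sum_{\epsilon_1,\epsilon_2=\pm1}
 \frac{[\epsilon_1x_1+\epsilon_2x_2-1]}{[2\epsilon_1x_1][2\epsilon_2x_2][\epsilon_1x_1+\epsilon_2x_2]}\;T_1^{\epsilon_1/2}T_2^{\epsilon_2/2}.
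$$

\subsection{The $q$-classical polynomials}\label{sec:limit}
Let $\deg\Phi\leqslant2$ and $\deg\Psi\leqslant1$, and put $\widetilde\Phi(y)=\Phi(y)-(1-q)y\Psi(y)$. Define $\phi$, depending on a parameter $\varepsilon$, by
$$
 \phi_4y^2+\varepsilon\phi_3y+\varepsilon^2\phi_2=\frac{q\,\Phi(y)}{(1-q)^2},\qquad
 \phi_0y^2+\varepsilon\phi_1y+\varepsilon^2\phi_2=\frac{q\,\widetilde\Phi(y)}{(1-q)^2}.
$$
The coefficients $\phi_0$ and $\phi_4$ do not depend on $\varepsilon$, and so neither do $\Xi_\lambda(\mu)$ and $\JS_k^\mu$. Set $z_i=y_i/\varepsilon$ and let $\varepsilon\to0$, in the manner of \cite{SK}. Writing $T_y$ for the shift $y\mapsto qy$, we find that $\cL$ tends to
$$
 \widehat\cL=\sum_i\frac1{(1-q)^2y_i^2}\Bigl(t^{n-1}\Phi(y_i)\prod_{j\neq i}\frac{ty_i-y_j}{y_i-y_j}(T_{y_i}-1)
 +q\widetilde\Phi(y_i)\prod_{j\neq i}\frac{y_i-ty_j}{y_i-y_j}(T_{y_i}^{-1}-1)\Bigr).
$$
This family contains the operators of Stokman's multivariable big and little $q$-Jacobi polynomials \cite{St}. For $n=1$ it is $\cL_q$.

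In \eqref{D} and \eqref{Dstar}, put $v_i=r_i/\varepsilon$ and $v_{i'}=\varepsilon/l_i$, so that $r_i=q^{\beta_i}l_i$ and $r=l=y$ at level $0$. Let $Q=\prod_jr_j/l_j$. The coefficients of $\varepsilon^{-1}D$ and of $\varepsilon D^*$ converge, and $\cL_{(k)}$ tends to
$$
 \widehat\cL_{(k)}=\frac{(-1)^kq^{\binom{k+1}2}}{(1-q)^{2k}(q)_k(t)_k}\;\widehat R^{\,k}\widehat D^{\,k},
$$
where
\begin{align*}
 \widehat D&=\sum_i\Bigl(\frac Q{r_i^2}\,\frac{\prod_j(r_i-l_j)}{\prod_{j\neq i}(r_i-r_j)}\,T_{r_i}^{-1}
 +\frac1{Ql_i^2}\,\frac{\prod_j(l_i-r_j)}{\prod_{j\neq i}(l_i-l_j)}\,T_{l_i}\Bigr),\\
 \widehat R&=\sum_i\Bigl(\frac{t^{n-1}Q\,\Phi(r_i)}{r_i^2}\,\frac{\prod_j(tr_i-l_j)}{\prod_{j\neq i}(r_i-r_j)}\,T_{r_i}
 +\frac{\widetilde\Phi(l_i)}{Ql_i^2}\,\frac{\prod_j(l_i-tr_j)}{\prod_{j\neq i}(l_i-l_j)}\,T_{l_i}^{-1}\Bigr).
\end{align*}
The basis $\varepsilon^{|\lambda|}m_\lambda$ tends to the basis of monomial symmetric polynomials in $y$, so the matrices of our operators in it converge. Consequently $\widehat\cL_{(k)}$ preserves symmetric polynomials, commutes with $\widehat\cL$, and is triangular with diagonal entries $\Xi_\lambda((k))$. The expansion in Theorem \ref{thm2} also passes to the limit.

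For $n=1$ and monic $\Phi$, comparing eigenvalues shows that the operator $\cL_{k;q}$ of \cite[Theorem 1]{LZ} is $q^{(1-\deg\Phi)\binom k2}\widehat\cL_{(k)}$. By \eqref{JSrow} and the line following it, our expansion then becomes \cite[Theorem 2]{LZ}.

\begin{remark}\label{rem:open}
In the proof of Theorem \ref{thm1}, each square in \eqref{form} accounts for one tableau in \eqref{Xi}. This suggests that for an arbitrary partition $\mu$ the term $\alpha$ of \eqref{form} should be replaced by a positive semidefinite form of rank at most the Kostka number $K_{\mu\alpha}$. We have not proved this, and leave it as an open problem.
\end{remark}

\end{document}
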